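\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Id{\mathrm{Id}}
\newcommand\lb{\mathrm{lb}}
\newcommand\rb{\mathrm{rb}}
\newcommand\lf{\mathrm{lf}}
\newcommand\rf{\mathrm{rf}}
\newcommand\mf{\mathrm{mf}}
\newcommand\bff{\mathrm{bf}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bp{\mathbf{p}}
\newcommand\ep{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The semiclassical resolvent on non-product cones]{A Short Construction of the Semiclassical Resolvent on Non-product Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

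\begin{abstract}
We give a short proof of X.~Chen's description of the high energy resolvent kernel on a manifold with one non-product conic point. The kernel is built from WKB waves indexed by angular momentum, each treated by ordinary semiclassical analysis at its own turning radius. One multiplier identity on the tangent cone controls the remainder. The argument removes the stability hypothesis and the loss in the original orders, and it corrects two assertions of the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cC,g)$ be a bounded conic manifold of dimension $n\ge3$ with one tip. Following Chen \cite{Chen}, we suppose that
\begin{itemize}
\item near the tip $g=dx^2+x^2h(x)$, where $h(x)$ is a smooth family of metrics on a closed manifold $\cY$;
\item $\cC$ is simple. We take this to mean that the geodesics issuing from the tip sweep out $\cC$ diffeomorphically, that the outer boundary is strictly convex, and that every geodesic ends at that boundary or at the tip.
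\end{itemize}
A resolvent on the spectrum makes sense only after an end has been attached, a choice left open in \cite{Chen}. By Lemma~\ref{lem:end}, $\cC$ is a domain in a manifold $(0,\infty)\times\cY$ with a metric $dx^2+x^2h(x)$ such that
\begin{itemize}
\item[(A)] $h$ is smooth on $[0,\infty)$ and independent of $x$ near $[x_0,\infty)$, and $\cC\subset\{x<x_0\}$;
\item[(B)] $x\to\infty$ along every geodesic that is not inward radial.
\end{itemize}
We fix any such manifold and let $\Delta\ge0$ be its Friedrichs Laplacian. Only (A) and (B) are used, so conjugate points are allowed.

\subsection{The semiclassical resolvent}

Put $r=x/\hbar$, $\rho=1/r$ and $z=(r,y)$. Then $\hbar^2\Delta$ is the Laplacian of $g_\hbar=dr^2+r^2h(\hbar r)$, and $g_0$ is the tangent cone. We study the kernel of
\[
R=(\hbar^2\Delta-1-i0)^{-1}.
\]
The other boundary value is its complex conjugate.

The kernel lives on the space $M_{b,0}$ obtained by blowing up $x=x'=\hbar=0$ and then the three adjacent edges. We need only the defining functions of its faces.
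\begin{itemize}
\item In the $b$-regime $r,r'\lesssim1$, the faces $\lb,\rb,\bff,\bff_0$ are defined by $r/(r+r')$, $r'/(r+r')$, $r+r'$, $\hbar$.
\item In the mixed regime $r'\lesssim1\lesssim r$, the faces $\rb,\rb_0,\bff_0$ are defined by $r',\rho,x$.
\item In the half $r\gtrsim r'\gtrsim1$ of the $sc$-regime, the faces $\lf,\mf,\bff_0$ are defined by $\tilde\rho=r'/r$, $\rho'$, $x$.
\end{itemize}
Exchanging $z$ and $z'$ turns $\rb_0,\lf$ into $\lb_0,\rf$. The geometric Legendrian $L$ is the forward flow-out of the diagonal under the geodesic flow of $g$. The diffractive Legendrian $L^\sharp$ is given by the phase $r+r'$. We write $e=\frac12\partial_x\log\det h$.

\begin{theorem}\label{thm:main}
For small $\hbar$, the kernel $R$ has the following structure over $\cC\times\cC$.
\begin{itemize}
\item In the $b$-regime it is a $b$-pseudodifferential operator of order $-2$, polyhomogeneous at $\lb,\rb,\bff$ and smooth at $\bff_0$. It vanishes to order $2$ at $\bff$ and to order $n/2$ at $\lb,\rb$.
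\item In the mixed regimes it vanishes to order $n/2$ at $\lb,\rb$ and to order $(n-1)/2$ at $\lb_0,\rb_0$.
\item In the $sc$-regime it is the sum of
\begin{itemize}
\item an $sc$-pseudodifferential operator of order $-2$;
\item an intersecting Legendrian distribution of order $-1/2$ for $(N^*\mathrm{diag},L)$;
\item a Legendrian distribution for the conic pair $(L,L^\sharp)$, of orders $-1/2$ on $L$, $(n-2)/2$ on $L^\sharp$, $(n-1)/2$ at $\lf,\rf$ and $0$ at $\bff_0$. Its phases and amplitudes are smooth at $\bff_0$ and conormal at the other boundaries.
\end{itemize}
\item Relative to the Riemannian density, its leading coefficient at $\lf$ is that of the tangent cone times $\exp(-\frac12\int_0^xe(\xi,y)\,d\xi)$, and likewise at $\rf$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:full} gives the index sets and the oscillatory integrals. The main theorem of \cite{Chen} (Theorem~1 and Section~12 there) has the orders $(n-2)/2-\mathbf e$ on $L^\sharp$ and $(n-1-\mathbf e)/2$ at $\lf,\rf,\rb_0$, where $\mathbf e=\sup xe\ge0$ over a collar is assumed small. Every order and index set obtained here is at least as good, and no smallness is needed. Two assertions of \cite{Chen} do not hold as printed, and we prove corrected versions.

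First, \cite{Chen} finds variable powers such as $\tilde\rho^{-xe/2}$ in the principal symbol. They come from treating $xe$ as a constant in the transport equation, although $x$ varies along the rays. The correct factor is the bounded one in Theorem~\ref{thm:main}.

Second, \cite{Chen} describes $L$ by the formula for an exact cone, with smooth phases independent of $x$. To see that this fails, let $h(x)=h(0)/(1-x)$ near the tip, with $h(0)$ flat on a torus. This cone is negatively curved. Its outgoing geodesic from $(x',y')$ with angular momentum $x'\mu'$ reaches the level $x$ at a point $y$ satisfying
\[
\frac{\partial y}{\partial\mu'}\Big|_{\mu'=0}=x'\int_{x'}^x\frac{1-\xi}{\xi^2}\,d\xi=1-\tilde\rho+x\tilde\rho\log\tilde\rho .
\]
So $L$ depends on $x$ and is not smooth at $\lf$. In particular, ``conormal'' cannot be replaced by ``smooth'' in Theorem~\ref{thm:main}.

\subsection{The method and earlier work}

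The proof rests on two observations.
\begin{itemize}
\item A wave of angular momentum $K$ turns at $r\approx K$. In the variable $r/K$ it solves an ordinary semiclassical problem with parameter $1/K$, away from the tip. Integrating these waves over the angular momentum produces the conic pair directly.
\item The errors are $O(K^{-\infty})$, so they add up to $e^{ir}$ times a symbol. The resolvent preserves this form. On the tangent cone this follows from an integration by parts, and for $g_\hbar$ from a finite iteration.
\end{itemize}

Legendrian conic pairs are due to Melrose--Zworski \cite{MZ} and Hassell--Vasy \cite{HV}. Guillarmou--Hassell--Sikora \cite{GHS} used them to describe the resolvent of an exact cone. Chen's proof combines that theorem with the fibred Legendrian calculus of \cite{HV}, four local parametrices and a Fredholm correction. We use none of these. Our inputs are the three classical tools stated in Section~\ref{sec:tools}.

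Several ideas are borrowed. Decomposition in angular momentum underlies the work of Cheeger--Taylor \cite{CT}. Ford--Wunsch \cite{FW} used half-densities to remove $e$, and computed the strictly diffracted wave on non-product cones. Hintz \cite{Hintz} used the tangent cone as a model for propagation estimates, without constructing the kernel. Conjugation by $e^{ir}$ follows Vasy \cite{Vasy}, our multiplier is that of Morawetz--Ludwig \cite{ML}, and our nearly radial waves are of Isozaki--Kitada type \cite{IK}. We do not revisit the application to Strichartz estimates in \cite{Chen}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and the tools. Section~\ref{sec:normal} solves the equation for outgoing sources. Section~\ref{sec:sc} constructs the parametrix in the $sc$-regime, and Section~\ref{sec:true} passes to the true resolvent.

\section{The setting and the tools}\label{sec:prelim}

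\subsection{Attaching an end}

\begin{lemma}\label{lem:end}
The manifold $\cC$ has an extension satisfying {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
By the Gauss lemma, $g=dx^2+k(x)$ on all of $\cC=\{u\le0\}$, where $u=x-X(y)$. Extend $k$ smoothly and fix $x_1>1+\max X$. Consider $dx^2+e^{2F(u)}k$, with $F'\ge0$ and $F=0$ for $u\le0$. At a point of a unit speed geodesic where $\dot u=0$, Hamilton's equations give
\[
\ddot u=\ddot u_c+F'(u)(1-\dot x^2)|du|^2\ge\ddot u_c+F'(u).
\]
Here $\ddot u_c$ is computed with $F$ frozen at the constant $c=F(u)$, and the inequality is Cauchy--Schwarz applied to $\dot x=\dot X$.

On $\{u\ge0,\ x\le x_1\}$ we have $\ddot u_c>-M$ uniformly in $c\ge0$, and $\ddot u_c>0$ when $u$ and $c$ are small. Choose $F'>M$ except where $u$ and $F$ are that small. The level sets of $u$ in this region are then strictly convex, and so is $\{x=x_1\}$ if $M$ is large.

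Write the new metric as $dx^2+x^2h(x)$. Replace $h(x)$ by $h(\phi(x))$, where $\phi(x)=x$ for $x\le x_1$, $0\le\phi'\le1$, and $\phi$ becomes constant just after $x_1$. The level sets of $x$ beyond $x_1$ stay strictly convex. Hence no geodesic is trapped outside $\cC$, and one that leaves $\cC$ escapes to infinity.
\end{proof}

\subsection{Half-densities and symbols}

Let $\kappa=(n-1)/2$, let $dy$ be the density of $h(0)$, and put
\[
J=\big(\det h(x)/\det h(0)\big)^{1/2}=\exp\int_0^xe(\xi,y)\,d\xi .
\]
We write half-densities as multiples of $|dr\,dy|^{1/2}$. This conjugates $\hbar^2\Delta-1$ by $r^\kappa J^{1/2}$ and gives
\[
P=-\partial_r^2+r^{-2}A(\hbar r)-1,\qquad
A(x)=J^{1/2}\Delta_{h(x)}J^{-1/2}+\frac{x^2\partial_x^2(x^\kappa J^{1/2})}{x^\kappa J^{1/2}} .
\]
The family $A(x)$ is smooth and is constant near $[x_0,\infty)$. Since $n\ge3$, we have $A(0)=\Delta_{h(0)}+\kappa(\kappa-1)\ge0$.

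From now on $R(z,z')$ is the kernel in this trivialization. It is symmetric, because $P$ is real and self-adjoint. The Riemannian kernel is $(rr')^{-\kappa}(JJ')^{-1/2}R$. Vanishing orders refer to $b$-half-densities for small $r$ and to $sc$-half-densities for large $r$, which multiply $R$ by $r^{1/2}$ and $r^{-\kappa}$ respectively. Thus order $n/2$ at $\lb$ means $R=O(r^\kappa)$, and order $(n-1)/2$ at $\lf$ means $R=O(1)$.

Put $m(r)=(1+r)/(1+\hbar r)$. This function is increasing and satisfies $1\le m\le\min(1+r,1/\hbar)$. Consider a function $a(z,z',\hbar)$, which may also depend on a bounded variable $\theta$ and on $\eta\in\mathbb R^{n-1}$. We call it a \emph{symbol}, and write $a\in\cS$, if
\[
|Z^\alpha\partial_\hbar^ja|\le C_{\alpha j}\big(m(r)+m(r')\big)^j
\]
for all products $Z^\alpha$ of $r\partial_r$, $r'\partial_{r'}$, $\partial_y$, $\partial_{y'}$, $\partial_\theta$, $\langle\eta\rangle\partial_\eta$. Where $r\gtrsim1+r'$ and $x\le x_0$, the derivative in $x$ at fixed $r,r'$ is $r^{-1}\partial_\hbar$. So symbols are smooth at $\bff_0$ and conormal at the other faces.

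\subsection{Three classical tools}\label{sec:tools}

\subsubsection*{The radiation condition}
Let $L^2_1=\langle r\rangle^{-1}L^2$. For each fixed $\hbar\ge0$, the operator $R:L^2_1\to L^2_{\mathrm{loc}}$ is continuous. Suppose that $w$ is locally in the Friedrichs domain, that $Pw\in L^2_1$, and that $w=O(1)$ and $(\partial_r-i)w=o(1)$ as $r\to\infty$. Then $w=RPw$. These are the limiting absorption principle and Sommerfeld's uniqueness theorem for a conic end \cite{MelroseSC}. The tip does not affect them, since the form domain embeds compactly in $L^2_{\mathrm{loc}}$. No uniformity in $\hbar$ is assumed.

\subsubsection*{Elliptic $b$-operators}
For bounded $r$, the operator $r^{3/2}Pr^{1/2}$ is an elliptic $b$-operator depending smoothly on $\hbar\ge0$. Its indicial operator
\[
-(r\partial_r)^2+\Delta_{h(0)}+(n/2-1)^2
\]
does not depend on $\hbar$. Denote its roots by $\pm\nu_j$, with $\nu_0=n/2-1<\nu_1<\cdots$. With $\cE=\{(\nu_j,0)\}$ and $\overline\cup$ the extended union, put
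\[
\hat\cE=\overline{\bigcup}_{l\ge0}(\cE+l),\qquad
\check\cE=\hat\cE\,\overline\cup\,\hat\cE,\qquad
\tilde\cE=\{(0,0)\}\cup\big((\mathbb N_0+1)\,\overline\cup\,(\hat\cE+\check\cE)\big).
\]
The local parametrix and regularity theorems for elliptic $b$-operators \cite[Chapter~5]{MelroseAPS}, \cite{Mazzeo} read as follows; see \cite{Albin} for the index set at $\bff$.

\begin{lemma}\label{lem:b}
{\rm(a)} For $r'\le C$ there is a kernel $G_b$, smooth in $\hbar\ge0$ and supported in $r\le2C$, with $PG_b=\Id+E_b$. It maps $L^2$ to the Friedrichs domain, and $(rr')^{-1/2}G_b$ is a $b$-pseudodifferential kernel of order $-2$ with index sets $\hat\cE,\check\cE,\tilde\cE$ at $\lb,\rb,\bff$. The error $E_b$ is smooth in $(z,\hbar)$, vanishes to infinite order at $r=0$, and is polyhomogeneous at $r'=0$ with index set $\check\cE+\frac12$.

{\rm(b)} If $w$ is locally in the Friedrichs domain, or just $w/r\in L^2$, and $Z^\alpha Pw=O(r^{\kappa-1})$ near $r=0$ for all $\alpha$, then $Z^\alpha w=O(r^\kappa)$ for all $\alpha$. The bounds depend only on those for $Pw$ and on a local $L^2$ norm of $w$. If $Pw$ vanishes to infinite order at $r=0$, then $w$ is polyhomogeneous with index set $\hat\cE+\frac12$. These statements hold with parameters.
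\end{lemma}

\subsubsection*{Lagrangian distributions on compact sets}
Given a \emph{scale} $K\ge1$, put
\[
t=r/K,\qquad \ep=\hbar K .
\]
Then $P=K^{-2}(-\partial_t^2+t^{-2}A(\ep t))-1$ is the semiclassical Helmholtz operator of $g_\ep=dt^2+t^2h(\ep t)$, with parameter $1/K$. On compact subsets of $t>0$, the metric $g_\ep$ is smooth in $\ep\ge0$ and constant for large $\ep$. So $\ep$ ranges over the \emph{compact} set $[0,\infty]$. Property (B) holds for all these metrics, since $g_0$ and $g_\infty$ are exact cones.

A \emph{Lagrangian distribution at scale $K$} is a finite sum of integrals
\[
K^{N/2}\int_{\mathbb R^N}e^{iK\varphi(t,y,\theta)}a\,d\theta,
\]
with $\varphi$ nondegenerate and $a$ compactly supported in $\theta$ and in $t>0$. We use two local facts, valid modulo $O(K^{-\infty})$ \cite{Duistermaat}.
\begin{itemize}
\item[(L1)] Such a distribution can be written microlocally with any nondegenerate phase having the same Lagrangian and the same critical values.
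\item[(L2)] Let $f$ be such a distribution, with Lagrangian in the unit cosphere bundle and microsupport near $q$. Let $q_1$ be a later point on the geodesic through $q$. Then there is a distribution $u$ associated with the flow-out such that $KPu-f$ is Lagrangian and microsupported near $q_1$.
\end{itemize}
Their proofs use only the inverse function theorem, stationary phase, ordinary differential equations on bounded intervals and Borel summation. They therefore hold with parameters. If the data are symbols, and the phases and metrics stay close to fixed ones, then all resulting phases and amplitudes are symbols and the errors lie in $K^{-\infty}\cS$. Smoothness in $1/K$ is also preserved.

\section{The normal operator and outgoing sources}\label{sec:normal}

Conjugation by the outgoing phase gives
\[
Q_\hbar=e^{-ir}Pe^{ir}=-\partial_r^2-2i\partial_r+r^{-2}A(\hbar r).
\]
For $k\ge0$, define spaces of solutions and of sources by
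\begin{align*}
v\in\cU^k:&\quad |Z^\alpha v|\le C_\alpha\,m(r)^k\min(r,1)^\kappa,\\
f\in\cF^k:&\quad |Z^\alpha f|\le C_\alpha\,m(r)^k\,r^{-2}\min(r,1)^{\kappa+1}.
\end{align*}
Here $Z$ runs over $r\partial_r$ and $\partial_y$. All bounds, and all maps between these spaces, are understood to be uniform in $\hbar$. As $A$ is smooth and eventually constant,
\begin{equation}\label{eq:pert}
Q_\hbar-Q_0:\cU^0\to\hbar\cF^1,\qquad
\partial_\hbar^jQ_\hbar:\cU^k\to\cF^{k+j}\quad(j\ge1).
\end{equation}

\begin{lemma}\label{lem:cone}
The normal operator $Q_0$ has a continuous right inverse $\cF^0\to\cU^0$.
\end{lemma}

\begin{proof}
First let $f$ be a finite sum of eigenfunctions of $A(0)$ with coefficients in $C_c^\infty(0,\infty)$. For the eigenvalue $\nu^2-\frac14$, take the solution of $Q_0v=f$ for which $e^{ir}v$ is a multiple of $\sqrt rJ_\nu(r)$ near $0$ and of $\sqrt rH^{(1)}_\nu(r)$ near $\infty$. Then $v=O(r^{\nu+1/2})$ at $0$, while $v=O(1)$ and $\partial_rv=O(r^{-2})$ at $\infty$. Pair the equation with $2r\partial_rv$ and take real parts. There are no boundary terms, and we get
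\[
\|\partial_rv\|^2+\|r^{-1}A(0)^{1/2}v\|^2=2\operatorname{Re}\langle rf,\partial_rv\rangle .
\]
Hence $\|\partial_rv\|\le2\|rf\|$, and $\|v/r\|\le4\|rf\|$ by Hardy's inequality. The map $f\mapsto v$ thus extends to all $f$ with $rf\in L^2$, and it commutes with $A(0)$.

Now let $f\in\cF^0$. Lemma~\ref{lem:b}(b) gives the bounds near $r=0$. The following estimates for $r\ge1$ hold in every $H^s(\cY)$. Since $\partial_rv\in L^2$, we have $v=O(r^{1/2})$. With $F=r^{-2}A(0)v-f$, the equation reads $\partial_r(e^{2ir}\partial_rv)=e^{2ir}F$. Using $\partial_rv\in L^2$ again,
\[
\partial_rv(r)=-\int_0^\infty e^{2is}F(r+s)\,ds .
\]
Differentiating under the integral gives $\partial_r^kv=O(r^{1/2-k})$ by induction on $k$. Then $2i\partial_rv=F-\partial_r^2v$ improves this to $\partial_r^{k+1}v=O(r^{-3/2-k})$. So $v\in\cU^0$.
\end{proof}

\begin{proposition}\label{prop:approx}
For $k\in\frac12\mathbb N_0$ and $N\in\mathbb N$ there is a linear map $T:\cF^k\to\cU^k$ such that $Q_\hbar T-\Id:\cF^k\to\hbar^N\cF^0$.
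\end{proposition}

\begin{proof}
Let $f\in\cF^k$ with $k\ge\frac12$. Let $\chi(r)$ vanish for $r\le1$ and equal $1$ for $r\ge2$, and put $v=\frac i2\int_0^r\chi f\,ds$. For $1\le s\le r$ we have $s^{-2}m(s)^k\lesssim s^{-3/2}m(r)^{k-1/2}$. Hence $v\in\cU^{k-1/2}$, and
\[
f-Q_\hbar v=(1-\chi)f+\partial_r^2v-r^{-2}Av\in\cF^{k-1/2}.
\]
Finitely many such steps reduce the source to $\cF^0$.

For a source in $\cF^0$, Lemma~\ref{lem:cone} and \eqref{eq:pert} leave an error in $\hbar\cF^1$. The first step reduces this to $\hbar\cF^0$, with a correction in $\hbar\,\cU^{1/2}\subset\cU^0$. Repeat $N$ times.
\end{proof}

\section{The $sc$-regime parametrix}\label{sec:sc}

\begin{proposition}\label{prop:sc}
There are $\delta,r_0>0$ and, for all $r'\ge r_0$, a kernel $G_{sc}$ with
\[
PG_{sc}=\Id+E_{sc},\qquad E_{sc}\in e^{i(r+r')}r^{-2}\cS .
\]
It vanishes for small $r$ and satisfies the radiation condition. Apart from its pseudodifferential part, it is $O(\langle r\rangle^M)$ for some $M$. In $r\ge(1-\delta/2)r'$ it is a finite sum of terms of the following types.
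\begin{itemize}
\item[(a)] The kernel \eqref{eq:diag} below, supported near the diagonal.
\item[(b)] $r'^\kappa$ times a Lagrangian distribution at scale $r'$, with phase and amplitude smooth in $(r/r',y,y',\theta,x',\rho')$.
\item[(c)] $\displaystyle e^{ir}r'^{\,n-1}\int e^{ir'\psi}a\,d\theta$, where $\psi=\psi(r'/r,y,\theta;y',x')$.
\item[(d)] $\displaystyle e^{i(r+r')}\iint e^{i(|\eta|\psi-y'\cdot\eta)}|\eta|^\kappa a\,d\theta\,d\eta$, where $a$ is supported in $2\le|\eta|\le r'$ and $\psi=\psi(|\eta|/r,y,\theta;\eta/|\eta|,|\eta|/r',\hbar|\eta|)$.
\end{itemize}
In {\rm(c)} and {\rm(d)}, $\theta$ runs over a bounded subset of $\mathbb R^{n-1}$, the functions $\psi$ and $a$ are symbols, and $|\det\partial_y\partial_\theta\psi|$ is bounded below. The phases in {\rm(b)--(d)} parametrize $L$.
\end{proposition}

The proof occupies this section. The scale $K\le r'$ will be either $r'$ or $K(\eta)$, a fixed smooth function with $K(\eta)\ge\max(1,|\eta|)$ and $K(\eta)=|\eta|$ for $|\eta|\ge2$. We discard errors in
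\[
\cN_K=e^{ir}r^{-2}K^{-\infty}\cS .
\]
This class is stable under multiplication by $e^{iK\psi}$ for real $\psi\in\cS$. It contains the elements of $K^{-\infty}\cS$ supported in $r\approx K$, and those of $r^{-\infty}\cS$ supported in $r\gtrsim K$.

\subsection{Nearly radial waves}

Put $\sigma=K/r$. For $\Phi=\pm r+K\psi$, the eikonal equation $|d\Phi|_{g_\hbar}=1$ becomes
\begin{equation}\label{eq:eik}
\partial_\sigma\psi=\pm H(\sigma,y,d_y\psi),\qquad
H(\sigma,y,\zeta)=\frac{|\zeta|^2}{1+\sqrt{1-\sigma^2|\zeta|^2}},
\end{equation}
where the norm is that of $h(\ep/\sigma)$. The unbounded range $r\gg K$ has become a short interval of $\sigma$.

\begin{lemma}\label{lem:radial}
Given $M$ and balls $B'\Subset B$, relatively compact in a chart of $\cY$, there is $\sigma_*>0$ with the following properties. Let $|\beta|,|\theta|\le M$, and let $\sigma_1<\sigma_*$ be either a positive constant or $K/r'$.

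{\rm(i)} Equation \eqref{eq:eik} has a solution $\psi_\pm\in\cS$ on $(0,\sigma_*]\times B$ which equals $\frac12\beta|y|^2+y\cdot\theta$ at $\sigma=\sigma_1$. It satisfies
\[
|d_y\psi_\pm-\beta y-\theta|\le\tfrac12,\qquad|\partial_y\partial_\theta\psi_\pm-I|\le\tfrac12 .
\]
As a smooth function of $(\sigma,y,\theta)$, it extends continuously to $(\sigma_1,\ep)\in[0,\sigma_*]\times[0,\infty]$.

{\rm(ii)} Let $b\in\cS$ be supported in $y\in B'$, $\sigma\approx\sigma_1$, $\sigma<\sigma_*$. There is $a\in\cS$, compactly supported in $y\in B$, with
\[
P(e^{i\Phi}a)-r^{-1}e^{i\Phi}b\in\cN_K\quad\text{on }\sigma\le\sigma_* .
\]
It vanishes for $r$ below the support of $b$ if the sign is $+$, and above it if the sign is $-$.
\end{lemma}

\begin{proof}
(i) For bounded $\zeta$ and small $\sigma$, the function $H$ is bounded with all its $(y,\zeta)$-derivatives, uniformly in $\ep$. Its flow over any subinterval of $[0,\sigma_*]$ is therefore $O(\sigma_*)$-close to the identity in $C^1$. The method of characteristics gives the solution and the two inequalities.

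The bounds on $H$ persist under $\sigma\partial_\sigma$ and $\ep\partial_\ep$. Each $\partial_\hbar$ costs $O(m(r)+m(r'))$, because only radii $\lesssim r+r'$ are visited. Differentiating the characteristic equations and using Gronwall's inequality gives $\psi_\pm\in\cS$. Continuity in $(\sigma_1,\ep)$ follows in the same way by dominated convergence.

(ii) The function $\partial_r\Phi=\pm(1-\sigma^2|d_y\psi|^2)^{1/2}$ is a symbol bounded away from zero. Using $\partial_r=-Kr^{-2}\partial_\sigma$, we find
\[
e^{-i\Phi}Pe^{i\Phi}=2i(\partial_r\Phi)Kr^{-2}\big(\cT+K^{-1}D\big),\qquad\cT=\partial_\sigma+W .
\]
Here $W$ is a real vector field on $\cY$ plus a function, and $D$ has order two in $r\partial_r,\partial_y$. Both have symbol coefficients. Invert $\cT$ along its characteristics, with zero data on the side where $a$ is to vanish. The leading equation has the form $\cT a_0=\sigma^{-1}\tilde b$, with $\tilde b\in\cS$ supported in $\sigma\approx\sigma_1$. So $a_0\in\cS$. Put $a_{j+1}=-K^{-1}\cT^{-1}Da_j$.

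For the sign $-$ we integrate towards larger $\sigma$, so $\cT^{-1}$ maps $\sigma^j\cS$ to $\sigma^{j+1}\cS$ for $j\ge0$. Since $\sigma/K=1/r$, we get $a_j\in r^{-j}\cS$. A Borel sum leaves an error in $r^{-\infty}\cS$.

For the sign $+$, both $a_j$ and $\partial_\sigma a_j$ lie in $K^{-j}\cS$ for $j\ge1$. A Borel sum with cut-offs in $K$ alone leaves an error in $e^{i\Phi}r^{-2}K^{-\infty}\cS$.
\end{proof}

\subsection{Continuing a wave to infinity}

The parameters will be $\bp=(y',\ep)$ when $K=r'$, and $\bp=(\eta/K,K/r',\ep)$ when $K=|\eta|$.

\begin{lemma}\label{lem:cont}
Let $f=K^{-1}e^{iK\varphi(t,y;\bp)}b$ with $\varphi,b\in\cS$. Suppose that $b$ is supported in a compact set $\Omega$ of points $(t,y,\bp)$, $t>0$, and that $\varphi$ and its $(t,y)$-derivatives are continuous near $\Omega$. Suppose that $d\varphi$ has unit length for $g_\ep$ and is nowhere inward radial. Then $P(u^c+u^\infty)-f\in\cN_K$, where
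\begin{itemize}
\item $u^c$ is a Lagrangian distribution at scale $K$, supported in a compact range of $t>0$ that depends only on $\varphi$ and $\Omega$;
\item $u^\infty$ is supported in $r\ge K$ and is a finite sum of terms
\[
e^{ir}K^\kappa\int_{\mathbb R^{n-1}}e^{iK\psi(\sigma,y,\theta;\bp)}a\,d\theta,
\qquad\psi,a\in\cS,\quad|\partial_y\partial_\theta\psi-I|\le\tfrac12 .
\]
\end{itemize}
All phases parametrize the forward flow-out $\Lambda$ of the graph of $d\varphi$. Their critical values are $K\varphi$ plus the length travelled in $g_\hbar$.
\end{lemma}

\begin{proof}
By compactness we may suppose that $b$ is supported as close as we like to one point of $\Omega$, with parameter $\bp_0$. By (B), the geodesic through this point escapes to the exactly conic end, where its angular momentum $\zeta$ is bounded.

Near this geodesic and for small $\sigma$, the slices of $\Lambda$ are Lagrangians $\Lambda_\sigma\subset T^*\cY$. They move by the characteristic flow of \eqref{eq:eik}. For $\bp=\bp_0$, the point of $\Lambda_\sigma$ on the geodesic and the tangent plane at that point therefore converge as $\sigma\to0$.

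Take a chart around the limit point. For all but finitely many $\beta\in\mathbb R$, the map $\theta=\zeta-\beta y$ is injective on the limiting Lagrangian plane. Indeed, its determinant is a polynomial in $\beta$ which does not vanish at $\beta=i$. Fix such a $\beta$. Then fix $M,B',B$ around the limit point, and take $\sigma_*$ from Lemma~\ref{lem:radial}. For a small fixed $\sigma_1<\sigma_*$ and all $\bp$ near $\bp_0$, we have locally
\[
\Lambda_{\sigma_1}=\{y=\partial_\theta\Gamma(\theta;\bp),\ \zeta=\theta+\beta y\}.
\]
The function $\Gamma$ is a symbol, since it is obtained from $\varphi$ by flowing for a bounded time and applying the inverse function theorem.

Put $\psi=\psi_+-\Gamma$. As $\partial_\theta\psi$ is constant along characteristics, $r+K\psi$ parametrizes $\Lambda$ for $\sigma$ near or below $\sigma_1$. Choose the additive constant in $\Gamma$ to give the stated critical values.

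Use (L2) to move the source to $\sigma\approx\sigma_1$, which produces $u^c$. Use (L1) to write the new source as
\[
K^\kappa\int r^{-1}e^{i(r+K\psi)}\tilde b\,d\theta .
\]
Lemma~\ref{lem:radial}(ii), applied for each $\theta$, produces $u^\infty$.
\end{proof}

\subsection{Construction near the diagonal}

Work at the scale $K=r'$, so that $t=r/r'$ and $\ep=x'$. Let $\Pi$ be a microlocal cut-off to a small neighbourhood of the unit cosphere bundle. The usual local forward parametrix \cite{MU}, \cite[Chapters~4 and~10]{Zworski} is the elliptic inverse of $P$ on $\Id-\Pi$, plus the WKB form of $iK\int_0^\infty\chi(s)e^{-isKP}\Pi\,ds$. Here $\chi=1$ near $0$ and has small support. Relative to $dr'\,dy'$, its kernel is
\begin{equation}\label{eq:diag}
r'^{\,n-1}\int_{\mathbb R^n}e^{ir'(t-1,\,y-y')\cdot\xi}a_1\,d\xi
+r'^{\,n}\int_0^\infty\!\!\int_{\mathbb R^n}e^{ir'\phi}a_2\,d\xi\,ds .
\end{equation}
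The amplitude $a_1$ has order $-2$ in $\xi$, the amplitude $a_2$ is compactly supported, and $\phi$ generates the geodesic flow for short times $s$. All three are smooth in $(t,y,y',x',\rho')$.

Let $d$ be the distance of $g_\hbar$, and let $\delta$ be small. On $\delta\le d/r'\le2\delta$, stationary phase shows that \eqref{eq:diag} is $r'^\kappa e^{id}$ times a smooth amplitude. Cutting off in this annulus gives a kernel $G_0$ with
\[
PG_0=\Id+f\mod\cN_{r'},\qquad f=r'^{\,\kappa-1}e^{id}b,
\]
where $b$ is supported in the annulus.

By a partition of unity, let $y'$ lie in a small coordinate ball. Let $c>0$ be small, to be fixed below. Split $f=f_++f_-$ according to the initial covector $\tau'dt+\zeta'\cdot dy$ of the geodesic from $z'$ to $z$. We take $f_-$ supported in $\tau'<0$, $|\zeta'|<c/2$, and $f_+$ vanishing near the inward radial direction.

Lemma~\ref{lem:cont} applies to $r'^{-\kappa}f_+$ with $\varphi=d/r'$. It gives a kernel $G_+$, made of terms of types (b) and (c), with $PG_+-f_+\in\cN_{r'}$.

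\subsection{Waves aimed at the tip}

For $\eta\in\mathbb R^{n-1}$, let $K=K(\eta)$ and suppose that $K/r'\le\sigma_*/4$. Take the incoming phase $\Phi=-r+K\psi_-$ of Lemma~\ref{lem:radial}, with
\[
\beta=0,\qquad\theta=\eta/K,\qquad\sigma_1=K/r' .
\]
Thus $r'+\Phi$ is the incoming solution of the eikonal equation that equals $y\cdot\eta$ at $r=r'$. In particular, for $r\approx r'$ it is $r'$ times a smooth function of $(r/r',y,\eta/r',x')$.

The phase $r'+\Phi-y'\cdot\eta$ is nondegenerate. It parametrizes the nearly radial incoming geodesics from $z'$, with critical value $d$. So (L1) at the scale $r'$ gives
\begin{equation}\label{eq:plane}
f_-=e^{ir'}\int e^{-iy'\cdot\eta}\,r^{-1}e^{i\Phi}b_\eta\,d\eta\mod\cN_{r'} .
\end{equation}
For $c$ small and $r_0$ large, the symbol $b_\eta$ is supported in $K\le cr'$ and in $\frac12\le r/r'\le1-\frac\delta2$.

We solve for each $\eta$ at its own scale $K$. Let $a_\eta$ be the amplitude that Lemma~\ref{lem:radial}(ii) associates with $b_\eta$. Let $\chi(\sigma)$ equal $1$ for $\sigma\le\sigma_*/2$ and vanish for $\sigma\ge3\sigma_*/4$. Then $w_\eta=\chi e^{i\Phi}a_\eta$ satisfies
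\[
Pw_\eta=r^{-1}e^{i\Phi}b_\eta+K^{-1}e^{iK(\psi_--t)}\tilde b_\eta\mod\cN_K,\qquad t=r/K .
\]
The second term comes from $[P,\chi]$, so $\tilde b_\eta$ is a symbol supported in $\sigma_*/2\le\sigma\le3\sigma_*/4$.

Split this term by a cut-off in $\eta$. The part in $|\eta|\le3$ already lies in $\cN_K$. On the part in $|\eta|\ge2$ we have $|d_y\psi_-|\ge\frac12$, so \emph{at the scale $K$ the wave is not radial}. By Lemma~\ref{lem:radial}(i), Lemma~\ref{lem:cont} applies on the compact parameter set
\[
|\eta/K|=1,\qquad0\le K/r'\le\sigma_*/4,\qquad0\le\ep\le\infty .
\]
It gives $u_\eta=u^c_\eta+u^\infty_\eta$, supported in $2\le|\eta|\le cr'$. The term $u_\eta^c$ is supported in $r\le t_1K$, where $t_1$ does not depend on $c$. We now fix $c<1/(2t_1)$ and define
\begin{equation}\label{eq:Gsc}
G_{sc}=G_0-G_+-e^{ir'}\int e^{-iy'\cdot\eta}(w_\eta-u_\eta)\,d\eta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sc}]
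The errors in $\cN_{K(\eta)}$ decay rapidly in $\eta$, so their contribution to $PG_{sc}$ lies in $e^{i(r+r')}r^{-2}\cS$. The same space contains $\cN_{r'}$. With \eqref{eq:plane}, this proves the claim on $E_{sc}$.

Each wave at scale $K$ is supported in $r\gtrsim K$ and is bounded by a fixed power of $K$. This gives the vanishing for small $r$ and the bound $O(\langle r\rangle^M)$. For fixed $z'$ the scales are bounded, so the form of $u^\infty$ gives the radiation condition.

In $r\ge(1-\delta/2)r'$, both $w_\eta$ and $u_\eta^c$ vanish. The integral in \eqref{eq:Gsc} is then a sum of terms of type (d). At a critical point in $\theta$, the total phase of such a term is $(y_1-y')\cdot\eta$ plus the length of a geodesic to $z$ that leaves $(r',y_1)$ with angular momentum $\eta$. Its $\eta$-derivative is constant along that geodesic, and so equals $y_1-y'$. The critical points in $(\theta,\eta)$ thus correspond to geodesics from $z'$ to $z$, and the critical value is their length. The same holds in (b) and (c), where $K\varphi=d$. By the first variation formula, all these phases parametrize $L$.
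\end{proof}

\section{The true resolvent}\label{sec:true}

Both $E_b$ and $E_{sc}$ are outgoing sources in the sense of Section~\ref{sec:normal}. One statement removes them both.

\begin{proposition}\label{prop:true}
For small $\hbar$, the operator $\hat R=e^{-ir}Re^{ir}$ maps $\cF^k$ to $\cU^k$ over $x\le x_0$. Over the same region, it maps $r^{\kappa-1}\langle r\rangle^{-\kappa-1}\cS$ to $(r/\langle r\rangle)^\kappa\cS$.
\end{proposition}

\begin{proof}
\emph{A polynomial bound.}
Let $(G,E)$ be $(G_b,E_b)$ for $r'<r_0$ and $(G_{sc},E_{sc})$ for $r'\ge r_0$. Then $e^{-ir}E(\cdot,z')$ is bounded in $\cF^0$, uniformly in $z'$. Take $T$ from Proposition~\ref{prop:approx} with $N=1$, and put $G'=G-e^{ir}Te^{-ir}E$. Then
\[
PG'=\Id+E',\qquad|E'(z,z')|\le C\hbar\langle r\rangle^{-2}.
\]
The Hilbert--Schmidt norm of $E'$ on $L^2_1$ is $O(\hbar)$. The radiation condition gives $G'=R(\Id+E')$ on test functions, and hence on $L^2_1$.

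The operator $G_b$ and the pseudodifferential part of $G_{sc}$ are uniformly bounded on $L^2$. The rest of $G'$ has kernel $O(\langle r\rangle^M)$. For small $\hbar$ we therefore obtain
\begin{equation}\label{eq:poly}
\|Rf\|_{L^2(x\le x_0+1)}\le C\hbar^{-M'}\|f\|_{L^2_1}.
\end{equation}

\emph{Symbol estimates.}
For $f\in\cF^k$ and any $N$, Proposition~\ref{prop:approx} and the radiation condition give
\[
\hat Rf=Tf+\hbar^N\hat Rf_N,\qquad f_N\in\cF^0\subset L^2_1 .
\]
Apply \eqref{eq:poly} to the last term. Then use Lemma~\ref{lem:b}(b) for $r\le1$, and elliptic regularity on unit balls of $g_\hbar$ for $r\ge1$. Over $x\le x_0$, each $Z$ costs at most a factor $C/\hbar$. So each seminorm of $\hat Rf_N$ in $\cU^0$ is bounded there by a power of $1/\hbar$ independent of $N$. Taking $N$ large proves the first claim.

\emph{Parameters.}
Derivatives in $z'$ commute with $\hat R$. For $\hbar>0$, the operator $\partial_\hbar Q_\hbar$ is supported in $x<x_0$. The resolvent identity therefore shows that $v=\hat Rf$ is smooth in $\hbar>0$, with
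\[
\partial_\hbar^jv=\hat R\Big(\partial_\hbar^jf-\sum_{l=1}^j\binom jl(\partial_\hbar^lQ_\hbar)\,\partial_\hbar^{j-l}v\Big).
\]
By hypothesis $\partial_\hbar^jf\in\cF^j+m(r')^j\cF^0$. Induction, using \eqref{eq:pert} and the first claim, gives $\partial_\hbar^jv\in\sum_{l\le j}m(r')^{j-l}\cU^l$.
\end{proof}

\begin{theorem}\label{thm:full}
Assume {\rm(A)} and {\rm(B)}. Let $r_0$ be any sufficiently large number, let $\hbar$ be small, and let $x,x'\le x_0$.
\begin{itemize}
\item[(i)] For $r,r'\le2r_0$, the kernel $(rr')^{1/2}R$ is the sum of $rr'$ times a small $b$-pseudodifferential kernel of order $-2$ and a polyhomogeneous kernel. The index sets at $\lb,\rb,\bff,\bff_0$ are
\[
\hat\cE+1,\qquad\hat\cE+1,\qquad\tilde\cE+2,\qquad\mathbb N_0 .
\]
\item[(ii)] For $r'\le r_0$ and $r\ge2r_0$, we have $R\in e^{ir}r'^\kappa\cS$. The same holds with $z,z'$ exchanged.
\item[(iii)] For $r,r'\ge r_0$, we have $R(z,z')=R_1(z,z')+R_1(z',z)$. The kernel $R_1$ is supported in $r\ge r'/2$. It is a finite sum of terms {\rm(a)--(d)} of Proposition~\ref{prop:sc} and of a term in $e^{i(r+r')}\cS$.
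\item[(iv)] Let $R_0$ be the kernel for the tangent cone. For fixed $x>0$, $y$ and $z'$,
\[
\lim_{\hbar\to0}e^{-ix/\hbar}R(x/\hbar,y,z')=\lim_{r\to\infty}e^{-ir}R_0(r,y,z'),
\]
and this function of $(y,z')$ is not identically zero.
\end{itemize}
\end{theorem}

\begin{proof}
For bounded $r'$, the radiation condition gives $R=G_b-RE_b$. Apply Proposition~\ref{prop:true} to each coefficient and each remainder in the expansion of $E_b$ at $r'=0$. This shows that $e^{-ir}RE_b$ has an expansion at $r'=0$ with index set $\check\cE+\frac12$, whose coefficients and remainders are symbols.

For bounded $r$, all $\hbar$-derivatives of these symbols are bounded, so they are smooth up to $\hbar=0$. Since $PRE_b=E_b$ vanishes to infinite order at $r=0$, Lemma~\ref{lem:b}(b) expands them in $r$ with index set $\hat\cE+\frac12$. Thus $(rr')^{-1/2}RE_b$ is polyhomogeneous on the product, with index sets $\hat\cE,\check\cE$. Its lift has the index set $\hat\cE+\check\cE\subset\tilde\cE$ at $\bff$. By symmetry, $R$ also solves the homogeneous equation in $z'$ off the diagonal. So Lemma~\ref{lem:b}(b) improves $\check\cE$ to $\hat\cE$ at $\rb$. This proves (i) and (ii).

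For $r'\ge r_0$ we have $R=G_{sc}-RE_{sc}$, and $RE_{sc}\in e^{i(r+r')}\cS$ by Proposition~\ref{prop:true}. Choose a smooth $\vartheta$, supported in $t>1-\delta/2$, with $\vartheta(t)+\vartheta(1/t)=1$. Then $R_1=\vartheta(r/r')R$ satisfies (iii), by symmetry and Proposition~\ref{prop:sc}.

For (iv), let $v=e^{-ir}R(\cdot,z')$. By (ii), for large $r\le x_0/\hbar$,
\[
2i\partial_rv=-\partial_r^2v+r^{-2}Av=O(r^{-2})
\]
uniformly in $\hbar$. Hence $v(x/\hbar)=v(r)+O(1/r)$ for large $r\le x/\hbar$. For fixed $r$ we have $R\to R_0$ as $\hbar\to0$, because
\[
\hat R-\hat R_0=-\hat R(Q_\hbar-Q_0)\hat R_0:\cF^0\to\hbar\,\cU^1 .
\]
This gives the limit. Its average over $y\in\cY$ is a nonzero multiple of $\sqrt{r'}J_{\nu_0}(r')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $r_0$ may be enlarged, the regions in Theorem~\ref{thm:full} cover all regimes. The leading element of $\hat\cE$ is $(n/2-1,0)$. So (i), (ii) and (iv) give the first, second and fourth assertions. It remains to read off the orders in (iii), with the conventions of \cite{HV} and \cite[Sections~5--6]{Chen}.

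Passing to $sc$-half-densities multiplies $R_1$ by $(rr')^{-\kappa}=\tilde\rho^\kappa\rho'^{\,n-1}$. The first integral in \eqref{eq:diag} becomes an $sc$-pseudodifferential kernel of order $-2$.

A Legendrian or intersecting Legendrian integral of order $\ell$ with $N$ phase variables carries the factor $\rho'^{\,\ell+n/2-N/2}$. We find
\begin{itemize}
\item $\rho'^{-1}$ with $N=n+1$ for the second integral in \eqref{eq:diag};
\item $\rho'^{\,\kappa-N/2}$ for (b);
\item $\tilde\rho^\kappa\rho'^{\,0}$ with $N=n-1$ for (c).
\end{itemize}
In each case $\ell=-1/2$, and the order at $\lf$ is $\kappa$. The term in $e^{i(r+r')}\cS$ carries $\tilde\rho^\kappa\rho'^{\,n-1}$ with $N=0$. It therefore has order $(n-2)/2$ on $L^\sharp$.

In (d), substitute $\eta=s\omega/\rho'$ with $|\omega|=1$, and put $\Psi=\psi-y'\cdot\omega$. The term becomes
\[
\tilde\rho^\kappa\int_0^\infty\!\!\iint e^{i(1+\tilde\rho+s\tilde\rho\Psi)/\rho}
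\Big(\frac{\rho'}s\Big)^{-\kappa}s^{n-2}\,a\,d\theta\,d\omega\,ds .
\]
The function $\Psi$ does not depend on $\rho'$. The differentials of $\Psi$, $\partial_\omega\Psi$, $\partial_\theta\Psi$ in $(y,y')$ are independent, because $\psi$ does not involve $y'$ and $\partial_y\partial_\theta\psi$ is invertible.

This is the defining integral of a conic pair, with $N=2n-3$ variables $(\theta,\omega)$. For the orders $\ell$ on $L$ and $p$ on $L^\sharp$, that integral carries
\[
(\rho'/s)^{\ell+n/2-(N+1)/2}\,s^{p+n/2-1}.
\]
Comparing exponents gives $\ell=-1/2$ and $p=(n-2)/2$.
\end{proof}

\end{document}
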